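\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Angles of Random Simplices from a Gaussian Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the vertices of a simplex be independent uniform points in a ball or on a sphere. How large are its internal angles on average? Kabluchko answered this question by an integral formula valid for all beta distributions, and found a companion formula for beta' distributions. We give a short, self-contained proof of both formulae in their full range of parameters. For Gaussian vertices with arbitrary variances, the expected angle is obtained by one Fourier inversion. We write the result as an identity which is linear in the data of each vertex. The beta formula follows from it by the uniqueness of the Laplace transform, and the beta' formula by averaging over the variances.
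\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}\label{subsec:intro}
This paper gives a direct solution to the following two problems of stochastic geometry.
\begin{quote}
\textsc{Problem A.} Find the expected internal angles of a simplex whose vertices are independent, with density proportional to $(1-\|x\|^2)^{\beta}$ on the unit ball.
\end{quote}
\smallskip
\begin{quote}
\textsc{Problem B.} Do the same for the density proportional to $(1+\|x\|^2)^{-\beta}$ on the whole space.
\end{quote}
\smallskip

These random simplices go back to Miles~\cite{miles}. Kabluchko, Th\"ale and Zaporozhets~\cite{KTZ} showed that their expected angles determine the expected face numbers of many random polytopes, including the typical Poisson--Voronoi cell. Kabluchko~\cite{K} then solved both problems. His formulae are Theorems~\ref{theo:beta} and~\ref{theo:beta_prime} below. They have since been applied to Sylvester's problem by Gusakova and Kabluchko~\cite{GK} and by Kabluchko and Panzo~\cite{KP}. Kabluchko and Steigenberger~\cite{KSt} extended the beta formula to vertices with different parameters, as part of a theory of beta cones and the associated special functions.

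The proof in~\cite{K} is indirect. It starts from a triangular linear system for the expected internal angles, derived in~\cite{K_rec} from McMullen's angle-sum relations~\cite{mcmullen}, the canonical decomposition of Ruben and Miles~\cite{ruben_miles}, and the expected external angles computed in~\cite{KTZ}. A solution of the system is guessed. It is then verified by means of two families of recurrences, a periodicity argument and an asymptotic analysis. The beta' case requires a second round of these steps and an analytic continuation.

We use none of these ingredients. We compute the expected angle for Gaussian vertices with different variances, and pass to the beta and beta' distributions by one Gamma integral each. Apart from the usual convergence theorems, the only tools are Fourier inversion on the line and the uniqueness of the Laplace transform.

The Gaussian computation is known in substance, although we prove it in full. Kabluchko and Zaporozhets~\cite{KZ_gauss} and G\"otze, Kabluchko and Zaporozhets~\cite{GKZ} identified the expected angles of Gaussian simplices with angles of deterministic ones; related invariance arguments appear in~\cite{BV,FNP}. The internal angles of the regular simplex were found by Rogers~\cite{rogers}, who credits the method to H.~E.~Daniels, and by Vershik and Sporyshev~\cite{VS}. Different variances lead to acute orthocentric simplices, whose angles were computed by Kabluchko and Schange~\cite{KSch}. Laplace inversion in the variance of a single Gaussian point was used by Kabluchko and Zaporozhets~\cite{KZ_abs} to find the probability that a Gaussian polytope contains a given point. Finally, the representation of the beta' (Student) distribution as a Gaussian mixture is classical. What seems to be new is that the Gaussian formula can be put in a form, Proposition~\ref{prop:gauss}, in which all vertices can be transformed separately, and that this solves Problems~A and~B.

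\subsection{Internal angles}\label{subsec:angles}
Let $n\geq 2$, $d=n-1$ and $k\in\{1,\ldots,n\}$. Let $\bx=(x_1,\ldots,x_n)$ be a tuple of affinely independent points in $\R^d$. Near a relative interior point of its face $[x_1,\ldots,x_k]$, the simplex $[x_1,\ldots,x_n]$ coincides with a translate of the cone
\begin{equation}\label{eq:cone}
T(\bx)=\Big\{\sum_{j=1}^n\lambda_jx_j\colon\ \sum_{j=1}^n\lambda_j=0,\ \ \lambda_j\geq 0\text{ for all }j>k\Big\}.
\end{equation}
The \textit{internal angle} at this face is the fraction of the unit ball covered by $T(\bx)$. Equivalently, it is
$$
\theta(\bx)=\P[\xi\in T(\bx)],
$$
where $\xi$ is a standard Gaussian vector in $\R^d$. For affinely dependent tuples we put $\theta(\bx)=0$. Clearly, $0\leq\theta\leq1$ and $\theta(c\bx)=\theta(\bx)$ for $c>0$. Moreover, $\theta$ is continuous at every affinely independent tuple. Indeed, the coefficients in the unique representation $\xi=\sum_j\lambda_jx_j$ with $\sum_j\lambda_j=0$ depend continuously on $\bx$ and are a.s.\ non-zero.

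\subsection{Beta simplices and their internal angles}
For $\beta>-1$, the \textit{beta density} on $\R^d$ is
\begin{equation}\label{eq:def_beta}
f_{d,\beta}(x)=c_{d,\beta}\,(1-\|x\|^2)_+^{\beta},
\qquad
c_{d,\beta}=\frac{\Gamma(\frac d2+\beta+1)}{\pi^{d/2}\,\Gamma(\beta+1)}.
\end{equation}
Here and below, $a_+^b$ means $a^b$ if $a>0$, and $0$ otherwise. We abbreviate $c_\beta=c_{1,\beta}$. The parameter $\beta=-1$ stands for the uniform distribution on the unit sphere. Let $X_1,\ldots,X_n$ be independent beta distributed points in $\R^{n-1}$ with parameter $\beta\geq-1$. The internal angles of $[X_1,\ldots,X_n]$ at its faces with $k$ vertices have the expected sum
$$
\bJ_{n,k}(\beta)=\binom nk\,\E\,\theta(X_1,\ldots,X_n).
$$

\begin{theorem}[{Kabluchko~\cite[Theorem~1.2]{K}}]\label{theo:beta}
If $n\geq3$, $k\in\{1,\ldots,n\}$ and $\alpha\geq n-3$ is real, then
\begin{equation}\label{eq:beta}
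\bJ_{n,k}\left(\frac{\alpha-n+1}{2}\right)
=\binom nk\int_{-\pi/2}^{\pi/2}c_{\frac{\alpha n}2}(\cos x)^{\alpha n+1}
\left(\frac12+\ii\int_0^xc_{\frac{\alpha-1}2}(\cos v)^{-\alpha-1}\,\dd v\right)^{n-k}\dd x.
\end{equation}
\end{theorem}

\begin{example}
Four uniform points on the sphere in $\R^3$ correspond to $n=4$ and $\alpha=1$. The bracket in~\eqref{eq:beta} is then $\eee^{\ii x}/(2\cos x)$, so the expected sum of the angles at the vertices is $\frac{15}{32}\int_{-\pi/2}^{\pi/2}\eee^{3\ii x}\cos^2x\,\dd x=\frac18$.
\end{example}

\subsection{Beta' simplices and their internal angles}
For $\beta>d/2$, the \textit{beta' density} on $\R^d$ is
\begin{equation}\label{eq:def_beta_prime}
\tilde f_{d,\beta}(x)=\tilde c_{d,\beta}\,(1+\|x\|^2)^{-\beta},
\qquad
\tilde c_{d,\beta}=\frac{\Gamma(\beta)}{\pi^{d/2}\,\Gamma(\beta-\frac d2)},
\end{equation}
and we abbreviate $\tilde c_\beta=\tilde c_{1,\beta}$. For independent points $\tilde X_1,\ldots,\tilde X_n$ with density $\tilde f_{n-1,\beta}$, put
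$$
\tilde\bJ_{n,k}(\beta)=\binom nk\,\E\,\theta(\tilde X_1,\ldots,\tilde X_n),
$$
with the convention $\tilde\bJ_{1,1}(\beta)=1$.

\begin{theorem}[{Kabluchko~\cite[Theorem~1.7]{K}}]\label{theo:beta_prime}
If $n\geq1$, $k\in\{1,\ldots,n\}$ and $\alpha>1/n$ is real, then
\begin{equation}\label{eq:beta_prime}
\tilde\bJ_{n,k}\left(\frac{\alpha+n-1}{2}\right)
=\binom nk\int_{-\pi/2}^{\pi/2}\tilde c_{\frac{\alpha n}2}(\cos x)^{\alpha n-2}
\left(\frac12+\ii\int_0^x\tilde c_{\frac{\alpha+1}2}(\cos v)^{-\alpha}\,\dd v\right)^{n-k}\dd x.
\end{equation}
\end{theorem}

Our proofs also allow each vertex to have its own parameter; see Remark~\ref{rem:different}.

\section{Applications to random polytopes}
We briefly recall how the theorems yield face numbers. This section is not used in the proofs. Let $P$ be the convex hull of $N\geq d+1$ independent beta distributed points in $\R^d$, where $d\geq3$ and $\beta\geq-1$, and put $\alpha=2\beta+d$. By~\cite[Theorem~1.2]{KTZ}, for $k\in\{1,\ldots,d\}$ the expected number of $(k-1)$-dimensional faces of $P$ is
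$$
2\sum_{\substack{k\leq m\leq d\\ d-m\text{ even}}}\bI_{N,m}(\alpha)\,\bJ_{m,k}\left(\frac{\alpha-m+1}{2}\right),
$$
where
$$
\bI_{N,m}(\alpha)=\binom Nm\int_{-\pi/2}^{\pi/2}c_{\frac{\alpha m-1}2}(\cos x)^{\alpha m}\left(\int_{-\pi/2}^xc_{\frac{\alpha-1}2}(\cos v)^\alpha\,\dd v\right)^{N-m}\dd x.
$$
The angle sums with $m\leq2$ equal $1$, and Theorem~\ref{theo:beta} supplies all the others. In a similar way, Theorem~\ref{theo:beta_prime} gives the expected face numbers of the typical Poisson--Voronoi cell and of the zero cell of the Poisson hyperplane tessellation; see~\cite[Section~2]{K}.

\section{Preliminaries}

\subsection{Outline of the proofs}
Suppose that the $j$-th vertex has density proportional to $\eee^{-s_j\|x\|^2}$, and let $S=s_1+\ldots+s_n$. The expected angle turns out to be $\sqrt{S/\pi}$ times the integral of a product whose $j$-th factor involves only $s_j$. We would like to change the law of each vertex by an integral transform in $s_j$, and the only obstacle is the factor $\sqrt{S/\pi}$, which couples the variables. We therefore move it to the other side and write
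\begin{equation}\label{eq:trick}
\sqrt{\pi/S}=\int_\R\prod_{j=1}^n\eee^{-s_jt^2}\,\dd t.
\end{equation}
Now both sides are integrals of products. The price is that $\|x_j\|^2$ is replaced by $t^2+\|x_j\|^2$ in the density of each vertex. For beta and beta' densities this merely rescales the whole simplex, which does not change its angles.

\subsection{Notational conventions}
From now on, $n\geq2$, $d=n-1$ and $k\in\{1,\ldots,n\}$ are fixed. Let $g=(g_m)_{m\in\{0,1,d\}}$ be a family of non-negative functions $g_m(p,a)$ of $p>0$ and $a\geq0$. For $p=(p_1,\ldots,p_n)\in(0,\infty)^n$ define
\begin{align}
L_g(p)&=\int_\R\int_{(\R^d)^n}\theta(\bx)\prod_{j=1}^ng_d(p_j,t^2+\|x_j\|^2)\,\dd\bx\,\dd t,\label{eq:L}\\
R_g(p)&=\int_\R\ \prod_{j\leq k}g_0(p_j,t^2)\prod_{j>k}\left(\frac12g_0(p_j,t^2)+\ii\int_0^tg_1(p_j,t^2-y^2)\,\dd y\right)\dd t.\label{eq:R}
\end{align}
In both expressions, $p_j$ occurs in exactly one factor, and that factor is linear in $g$. To justify the use of Fubini's theorem we need the majorant $R_g^+$, obtained from~\eqref{eq:R} by replacing $\ii\int_0^t$ with $\int_0^{|t|}$.

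\section{The Gaussian case}

\begin{proposition}\label{prop:gauss}
Let $\varphi_m(s,a)=(s/\pi)^{m/2}\eee^{-sa}$. Then $L_\varphi=R_\varphi$ on $(0,\infty)^n$.
\end{proposition}

\begin{proof}
Fix $s=(s_1,\ldots,s_n)$. Put $S=s_1+\ldots+s_n$, $\sigma_j=\sqrt{2s_j}$ and $\sigma=(\sigma_1,\ldots,\sigma_n)$. Let $\xi,\xi_1,\ldots,\xi_n$ be independent standard Gaussian vectors in $\R^d$. Since $\xi_j/\sigma_j$ has density $\varphi_d(s_j,\|x\|^2)$, formula~\eqref{eq:trick} gives
$$
L_\varphi(s)=\sqrt{\pi/S}\ \P[\xi\in T(\xi_1/\sigma_1,\ldots,\xi_n/\sigma_n)].
$$

\smallskip\noindent
\textit{Step 1: Passing to a deterministic cone.}
Consider the hyperplane $H=\sigma^\perp\subset\R^n$, the cone
$$
C=\{z\in H\colon z_j\geq0\text{ for all }j>k\},
$$
and the linear map $M\colon H\to\R^d$ given by $Mz=\sum_jz_j\xi_j$. Writing $\lambda_j=\sigma_jz_j$ in~\eqref{eq:cone}, we see that $T(\xi_1/\sigma_1,\ldots,\xi_n/\sigma_n)=MC$. In orthonormal bases, $M$ is a $d\times d$ matrix with independent standard Gaussian entries. So $M$ is a.s.\ invertible, and $MO$ has the same law as $M$ for every orthogonal map $O$ of $H$. It follows that the direction of $M^{-1}\xi$ is uniformly distributed in $H$. Hence, if $Z'$ is a standard Gaussian vector in $H$, then
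\begin{equation}\label{eq:step1}
L_\varphi(s)=\sqrt{\pi/S}\ \P[M^{-1}\xi\in C]=\sqrt{\pi/S}\ \P[Z'\in C].
\end{equation}

\smallskip\noindent
\textit{Step 2: Fourier inversion.}
Realize $Z'$ as the orthogonal projection onto $H$ of a standard Gaussian vector $Z$ in $\R^n$. Then $Z=Z'+W\sigma/(2S)$, where $W=\langle\sigma,Z\rangle$ is independent of $Z'$ and has variance $2S$. Thus, the measure $\P[W\in\cdot\,,\ Z_j\geq0\text{ for all }j>k]$ has the density
$$
q(w)=\frac{\eee^{-w^2/(4S)}}{\sqrt{4\pi S}}\ \P\left[Z_j'+\frac{w\sigma_j}{2S}\geq0\text{ for all }j>k\right].
$$
This function is continuous because each $Z'_j$ has positive variance $1-s_j/S$. By~\eqref{eq:step1}, we have $2\pi q(0)=L_\varphi(s)$. Since $Z_1,\ldots,Z_n$ are independent, the Fourier transform of $q$ is
$$
\hat q(t)=\int_\R\eee^{\ii tw}q(w)\,\dd w=\prod_{j\leq k}\eee^{-s_jt^2}\prod_{j>k}\psi_j(t),
\qquad
\psi_j(t)=\frac1{\sqrt{2\pi}}\int_0^\infty\eee^{\ii t\sigma_ju-u^2/2}\,\dd u.
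$$
Integration by parts gives $\psi_j'(t)=\ii\sqrt{s_j/\pi}-2s_jt\,\psi_j(t)$, and $\psi_j(0)=\frac12$. Therefore,
$$
\psi_j(t)=\frac12\eee^{-s_jt^2}+\ii\int_0^t\sqrt{s_j/\pi}\ \eee^{-s_j(t^2-y^2)}\,\dd y.
$$
So $\hat q$ is exactly the integrand of $R_\varphi(s)$. It is integrable because $k\geq1$ and $|\psi_j|\leq\frac12$. By Fourier inversion, $R_\varphi(s)=2\pi q(0)=L_\varphi(s)$.
\end{proof}

\section{Proof in the beta case}\label{sec:beta}

\subsection{Comparing Laplace transforms}
Let $n\geq3$ and $\alpha>n-3$, so that $\alpha>0$ and $\beta:=(\alpha-d)/2>-1$. For $m\in\{0,1,d\}$ define
$$
h_m(r,a)=c_{m,\frac{\alpha-m}2}\,(r-a)_+^{(\alpha-m)/2},
$$
where $c_{0,\alpha/2}=1$ in accordance with~\eqref{eq:def_beta}. For $s>0$ and $a\geq0$, the Gamma integral gives
\begin{equation}\label{eq:laplace}
\int_0^\infty\eee^{-sr}h_m(r,a)\,\dd r=\frac{\Gamma(\frac\alpha2+1)}{s^{\frac\alpha2+1}}\,\varphi_m(s,a).
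\end{equation}
Note that the factor in front of $\varphi_m$ does not depend on $m$. Rescaling each $x_j$ in~\eqref{eq:L} by $\sqrt{r_j-t^2}$, we also get
\begin{equation}\label{eq:L_h}
L_h(r)=\int_{\{t^2<\min_jr_j\}}\E\,\theta\Big(\sqrt{r_1-t^2}\,X_1,\ldots,\sqrt{r_n-t^2}\,X_n\Big)\prod_{j=1}^n(r_j-t^2)^{\alpha/2}\,\dd t,
\end{equation}
where $X_1,\ldots,X_n$ are independent with density $f_{d,\beta}$.

\begin{lemma}\label{lem:beta}
We have $L_h=R_h$ on $(0,\infty)^n$.
\end{lemma}

\begin{proof}
Let $s\in(0,\infty)^n$ and $K(s)=\prod_j\Gamma(\frac\alpha2+1)s_j^{-\alpha/2-1}$. Applying~\eqref{eq:laplace} to each of the $n$ factors and using Proposition~\ref{prop:gauss}, we obtain
$$
\int_{(0,\infty)^n}\eee^{-\langle s,r\rangle}L_h(r)\,\dd r=K(s)L_\varphi(s)=K(s)R_\varphi(s)=\int_{(0,\infty)^n}\eee^{-\langle s,r\rangle}R_h(r)\,\dd r.
$$
In the first equality all integrands are non-negative. In the last one Fubini's theorem applies because the Laplace transform of $R_h^+$ is $K(s)R_\varphi^+(s)$, and
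$$
R_\varphi^+(s)\leq\int_\R\eee^{-s_1t^2}\prod_{j>k}\Big(\frac12+|t|\sqrt{s_j/\pi}\Big)\,\dd t<\infty.
$$
Thus $L_h$ and $R_h$ have the same absolutely convergent Laplace transform on $(0,\infty)^n$, and hence agree almost everywhere.

It remains to check that both functions are continuous. For $L_h$ this follows from~\eqref{eq:L_h} by bounded convergence, since $\theta$ is bounded and continuous almost everywhere. The integrand of $R_h$ vanishes for $t^2\geq r_1$, and $h_0$ is continuous. So it suffices to show that
$$
\int_0^t(\rho-t^2+y^2)_+^{(\alpha-1)/2}\,\dd y
$$
is continuous in $(\rho,t)$. This is clear for $\alpha>1$. If $0<\alpha\leq1$, which happens only for $n=3$, put $b=(t^2-\rho)_+^{1/2}$. The integrand vanishes for $|y|<b$. For $|y|>b$ it is at most $(|y|-b)^{\alpha-1}$, because $\rho-t^2+y^2\geq y^2-b^2\geq(|y|-b)^2$. Since $\alpha-1>-1$, the integrands are uniformly integrable on bounded intervals, and continuity follows.
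\end{proof}

\subsection{Proof of Theorem~\ref{theo:beta}}
First let $\alpha>n-3$. We evaluate both sides of Lemma~\ref{lem:beta} at $r=(1,\ldots,1)$. By~\eqref{eq:L_h} and the scale invariance of $\theta$,
$$
L_h(1,\ldots,1)=\E\,\theta(X_1,\ldots,X_n)\int_{-1}^1(1-t^2)^{\alpha n/2}\,\dd t=\frac{\E\,\theta(X_1,\ldots,X_n)}{c_{\frac{\alpha n}2}}.
$$
Only $|t|<1$ contributes to $R_h(1,\ldots,1)$, because $k\geq1$. Substitute $t=\sin x$ and, in the inner integral, $y=\cos x\tan v$. Then $1-t^2+y^2=(\cos x/\cos v)^2$, so that
$$
h_0(1,t^2)=(\cos x)^\alpha,
\qquad
\int_0^th_1(1,t^2-y^2)\,\dd y=(\cos x)^\alpha\int_0^xc_{\frac{\alpha-1}2}(\cos v)^{-\alpha-1}\,\dd v.
$$
Since $\dd t=\cos x\,\dd x$, we get
$$
R_h(1,\ldots,1)=\int_{-\pi/2}^{\pi/2}(\cos x)^{\alpha n+1}\left(\frac12+\ii\int_0^xc_{\frac{\alpha-1}2}(\cos v)^{-\alpha-1}\,\dd v\right)^{n-k}\dd x.
$$
Equating the two values proves~\eqref{eq:beta}.

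To cover the sphere, let $\alpha\downarrow n-3$, that is, $\beta\downarrow-1$. The beta distribution is rotationally invariant and $c_{d,\beta}\to0$, so it converges weakly to the uniform distribution on the unit sphere. As $d\geq2$, any $d+1$ independent uniform points on this sphere are a.s.\ affinely independent. Since $\theta$ is bounded and continuous at such tuples, $\bJ_{n,k}(\beta)\to\bJ_{n,k}(-1)$. On the right-hand side of~\eqref{eq:beta} we have $\cos x\leq\cos v$. Hence, for $n-3\leq\alpha\leq n-2$, the modulus of the integrand is at most a constant times $(1+\int_0^{|x|}\dd v/\cos v)^{n-k}$. This bound has only logarithmic singularities, and dominated convergence completes the proof.
\hfill$\Box$

\section{Proof in the beta' case}\label{sec:beta_prime}

\begin{proof}[Proof of Theorem~\ref{theo:beta_prime}]
For $n=1$, the substitution $t=\tan x$ turns~\eqref{eq:beta_prime} into the statement that $\tilde f_{1,\alpha/2}$ has integral $1$. So let $n\geq2$ and $\beta=(\alpha+d)/2$. For $m\in\{0,1,d\}$, average $\varphi_m$ against a Gamma density:
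$$
\tilde h_m(a):=\int_0^\infty\varphi_m(s,a)\,\frac{s^{\frac\alpha2-1}\eee^{-s}}{\Gamma(\frac\alpha2)}\,\dd s=\tilde c_{m,\frac{\alpha+m}2}\,(1+a)^{-(\alpha+m)/2},
$$
where $\tilde c_{0,\alpha/2}=1$. These functions do not depend on a parameter $p$, so $L_{\tilde h}$ and $R_{\tilde h}$ are just numbers. Average the identity $L_\varphi(s)=R_\varphi(s)$ in this way over each of $s_1,\ldots,s_n$. By Fubini's theorem we obtain $L_{\tilde h}=R_{\tilde h}$, provided that $R_{\tilde h}^+<\infty$, which we check at the end.

Rescaling all $x_j$ in~\eqref{eq:L} by $\sqrt{1+t^2}$ and using $\alpha n>1$, we get
$$
L_{\tilde h}=\E\,\theta(\tilde X_1,\ldots,\tilde X_n)\int_\R(1+t^2)^{-\alpha n/2}\,\dd t=\frac{\E\,\theta(\tilde X_1,\ldots,\tilde X_n)}{\tilde c_{\frac{\alpha n}2}}.
$$
In $R_{\tilde h}$ substitute $t=\tan x$ and, in the inner integral, $y=\sin v/\cos x$. Then $1+t^2-y^2=(\cos v/\cos x)^2$, so that
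\begin{equation}\label{eq:factors}
\tilde h_0(t^2)=(\cos x)^\alpha,
\qquad
\int_0^t\tilde h_1(t^2-y^2)\,\dd y=\int_0^x\tilde c_{\frac{\alpha+1}2}\left(\frac{\cos x}{\cos v}\right)^{\alpha}\dd v.
\end{equation}
Since $\dd t=(\cos x)^{-2}\,\dd x$, the identity $L_{\tilde h}=R_{\tilde h}$ becomes~\eqref{eq:beta_prime}.

To see that $R_{\tilde h}^+<\infty$, choose $\gamma$ with $1/n<\gamma<\min(\alpha,1)$. As $\cos x\leq\cos v\leq1$, replacing the exponent $\alpha$ by $\gamma$ can only increase the moduli of the two expressions in~\eqref{eq:factors}. Since $\gamma<1$, both are therefore $O((\cos x)^\gamma)$. Hence $R_{\tilde h}^+$ is at most a constant times $\int_{-\pi/2}^{\pi/2}(\cos x)^{\gamma n-2}\,\dd x$, which is finite because $\gamma n>1$.
\end{proof}

\begin{remark}\label{rem:different}
The $n$ factors were transformed independently of each other, so the $j$-th vertex may have its own parameter $\alpha_j$. The expected angle at the face spanned by the first $k$ vertices is then given by the integral in~\eqref{eq:beta} or~\eqref{eq:beta_prime} with two changes: $\alpha n$ becomes $\alpha_1+\ldots+\alpha_n$, and the $(n-k)$-th power becomes the product of the brackets with parameters $\alpha_{k+1},\ldots,\alpha_n$. In the beta case this holds for $n\geq3$ and $\alpha_j\geq n-3$, and recovers the extension in~\cite{KSt}. In the beta' case it holds for $n\geq2$ and $\alpha_j>0$ with $\sum_j\alpha_j>1$; in the last step of the proof one chooses $0<\gamma_j<\min(\alpha_j,1)$ with $\sum_j\gamma_j>1$.
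\end{remark}

\end{document}
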